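\documentclass[11pt]{article}
\usepackage{times,fullpage,amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ohat}{\widehat{O}}
\newcommand{\tip}{\operatorname{tip}}
\newcommand{\xmax}{\overline{x}}
\newcommand{\xmin}{\underline{x}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{operation}{Operation}

\title{A Simpler Way to Shave Two Logs for Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Hair recently proved that the exact continuous Fr\'echet distance between two
$n$-vertex polygonal curves in constant dimension can be computed by a Las Vegas algorithm in
$O((n^2/\log^2n)\log^{O(1)}\log n)$ time. We give a short, self-contained proof of their theorem.
We use one decision procedure, which keeps its work from one call to the next, and obtain:
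\begin{enumerate}
\item a deterministic algorithm for the continuous decision problem in
$O((n^2/\log^2n)\log^2\log n)$ time;
\item a Las Vegas algorithm for the continuous distance in
$O((n^2/\log^2n)\log^3\log n)$ time with high probability;
\item as a by-product, their deterministic $O((n^2/\log^2n)\log^2\log n)$ bound for the discrete distance.
\end{enumerate}
The simplification comes from writing paths in the free space diagram as integer sequences.
The feasible sequences are closed under pointwise minimum and maximum, and one recurrence
tells where the extreme ones leave a block of the diagram.
No parametric search, packed sorting, or general position assumption is needed.
\end{abstract}

\section{Introduction}

Let $P=\langle p_0,\ldots,p_n\rangle$ and $Q=\langle q_0,\ldots,q_n\rangle$ be polygonal curves in $\R^d$,
where $d$ is a constant. Parametrize them over $[0,n]$, linearly on each edge, so that $P(i)=p_i$ and $Q(i)=q_i$.
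Their \emph{continuous Fr\'echet distance} is the least $r$ for which there are continuous nondecreasing
surjections $\phi,\psi:[0,1]\to[0,n]$ with $\|P(\phi(t))-Q(\psi(t))\|\le r$ at all times $t$.
For the \emph{discrete Fr\'echet distance}, the pair $(\phi,\psi)$ instead moves from $(0,0)$ to $(n,n)$
by jumps in $\{0,1\}^2$. The \emph{decision problem} asks whether the distance is at most a given value.

\paragraph{Previous Results.}
We work in the model of Chan and Hair~\cite{ChanH26}: a real RAM that evaluates constant-degree algebraic
predicates on input reals, and performs standard operations and table lookups on $O(\log n)$-bit integers, in constant time.
In this introduction, $\Ohat$ suppresses powers of $\log\log n$.
\begin{itemize}
\item Alt and Godau~\cite{AltG95} solved the continuous decision problem in $O(n^2)$ time by dynamic
programming (DP), and computed the distance in $O(n^2\log n)$ time.
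\item Agarwal, Ben Avraham, Kaplan, and Sharir~\cite{AgarwalAKS14} solved the discrete decision problem in the plane in
$\Ohat(n^2/\log^2n)$ time. For the continuous decision problem, Buchin, Buchin, Meulemans, and
Mulzer~\cite{BuchinBMM17} obtained $\Ohat(n^2/\log n)$, and Cheng and Huang~\cite{ChengH25} obtained
$\Ohat(n^2/\log^{1+\mu}n)$ expected time for some $\mu>0$. In each case the bound for computing the distance is larger by a factor of $\log n$.
\item Chan and Hair~\cite{ChanH26} obtained $\Ohat(n^2/\log^2n)$ for all of these problems.
Their main theorem \cite[Theorem~5.15]{ChanH26} is a Las Vegas algorithm that computes the continuous distance
within this bound with high probability.
\end{itemize}

\paragraph{Why Another Proof?}
The plan behind that theorem is easy to state. Cut the free space diagram into blocks of polylogarithmic size.
After $O(\log\log n)$ calls to a decision algorithm, almost every block looks the same at all
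radii that are still in question. Preprocess these blocks, so that further calls become cheap.

Carrying out the plan takes much more. The proof in~\cite{ChanH26}, the only one we know of, has three layers.
The first is a decision algorithm that converts among three encodings of reachable points.
The second is a five-step reduction from optimization to decision, which uses plane sweeps and simulates the decision algorithm at an unknown radius.
The third and longest is another decision algorithm for preprocessed blocks. It needs six kinds of
queries, answered by three different data structures built with packed sorting.

\paragraph{New Results.}
We prove the same theorem with one decision algorithm (Section~\ref{sec:decis}) and a short search (Section~\ref{sec:cont}).
The exponent of $\log\log n$, unspecified in~\cite{ChanH26}, comes out as $3$.
The other two theorems of~\cite{ChanH26} follow with their original bounds (Theorems~\ref{thm:decis} and~\ref{thm:discrete}).
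Beyond sorting and selection, we use only three classical facts about polynomials, stated in Section~\ref{sec:encode}.

\paragraph{Techniques.}
We keep Chan and Hair's plan, their two block sizes, and their idea of sampling first blocks and then edges.
Counting local configurations by sign patterns is from~\cite{ChengH25,ChanH26}.
The description of the distance by sequences of cells goes back to~\cite{AltG95} (see also~\cite{AfshaniD18}),
and our DP state resembles the rightmost witnesses of~\cite{BuchinBLMM16}.
Lemmas~\ref{lem:lattice} and~\ref{lem:exits} are combinatorial forms of known crossing-path
arguments~\cite{AltG95,BenAvrahamKS15,BringmannKN21,ChanH26}. The savings come from four changes.
\begin{itemize}
\item Inside a block, a path is an integer sequence, and real coordinates play no role.
A gluing lemma (Lemma~\ref{lem:glue}) gives a recurrence for the end of the greatest feasible sequence.
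This recurrence, evaluated by a merge, replaces the three data structures.
\item Each table is indexed by the class of a whole strip of a block. A DP state is then just a line number,
and needs no conversion inside a block.
\item The decision algorithm rebuilds a block only if the block has changed since the previous call.
So the slow and the fast decision algorithms are the same algorithm.
\item A positive answer comes with a path, and this path shows the search which edge to examine next,
in the spirit of Dinkelbach's method~\cite{Dinkelbach67}. Together with random pivots, used for this problem by Har-Peled and Raichel~\cite{HarPeledR14},
this replaces parametric search.
\end{itemize}

\section{Paths and Staircases}\label{sec:paths}

\subsection{From Curves to Paths}\label{sec:model}

Let $e:[0,1]\to\R^d$ be an edge of one curve, possibly of length zero. The \emph{critical values of $e$} are the numbers
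\[
w(e,u,v)=\min_{0\le s\le t\le 1}\max\{\|e(s)-u\|,\ \|e(t)-v\|\},
\]
over all ordered pairs $u,v$ of vertices of the other curve, including $u=v$.
Given $e$ and a radius $r$, let $\ell(u)$ and $h(u)$ be the infimum and supremum of the interval
$\{s\in[0,1]:\|e(s)-u\|\le r\}$; they are $+\infty$ and $-\infty$ if it is empty.
Define $\ell^\circ(u)$ and $h^\circ(u)$ in the same way with ``$<r$''. Then
\begin{equation}\label{eq:doors}
w(e,u,v)\le r\iff \ell(u)\le h(v),\qquad\qquad w(e,u,v)<r\iff \ell^\circ(u)<h^\circ(v).
\end{equation}
For the second equivalence, note that a relatively open subinterval of $[0,1]$ contains its infimum only if that is $0$,
and its supremum only if that is $1$.

Divide $[0,n]^2$ into unit cells. Vertical line $a$ stands for the vertex $p_a$, and column $i$, between lines $i-1$ and $i$,
stands for the edge $p_{i-1}p_i$. Horizontal lines and rows stand for the vertices and edges of $Q$.
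A \emph{door} is a side of a cell. A \emph{path} is a sequence of doors in which each step goes from the left or bottom
door of a cell to the right or top door of that cell.

The vertical doors of a path in one row form a \emph{run}, and so do its horizontal doors in one column.
A run crosses consecutive lines; the first is its \emph{start} and the last is its \emph{end}.
The \emph{cost} of a run in row $j$ is the maximum of $w(q_{j-1}q_j,p_a,p_{a'})$ over the lines $a\le a'$ that it crosses.
Runs in columns are treated symmetrically. The cost of a path is the largest cost of its runs.
A \emph{full path} goes from the left door of cell $(1,1)$ to the right door of cell $(n,n)$.
Let $r^*$ be the least cost of a full path.

\begin{lemma}\label{lem:model}
The continuous Fr\'echet distance equals $\max\{\|p_0-q_0\|,\|p_n-q_n\|,r^*\}$.
\end{lemma}
\begin{proof}
Suppose that $\phi,\psi$ keep the curves within distance $r$. The two endpoint distances are then at most $r$.
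For each of $p_0,\ldots,p_n,q_1,\ldots,q_{n-1}$, choose a time at which it is visited, taking $0$ for $p_0$ and $1$ for $p_n$.
Crossing the corresponding lines in order of time, with ties broken arbitrarily, gives a full path.
The vertices of any run are matched, in order, to points of the run's edge. So the cost is at most $r$.

Conversely, suppose that the endpoint distances and the cost of some full path are at most $r$.
In each run, match each vertex $v$ to the parameter $\max_u\ell(u)$ on the run's edge, where $u$ ranges over $v$ and the earlier vertices of the run.
By~\eqref{eq:doors}, this parameter lies in $[\ell(v),h(v)]$.
Thus each door of the path receives a point $(s,t)$ with $\|P(s)-Q(t)\|\le r$.
Move the first point to $(0,0)$ and the last to $(n,n)$.
The points are nondecreasing in both coordinates, and consecutive points share a cell.
Since $\|P(s)-Q(t)\|$ is convex on a cell, we can join them by segments.
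\end{proof}

It therefore suffices to find $r^*$. A \emph{test} at $r$ asks whether $r^*<r$.
For a fixed $r$, lines $a\le a'$ \emph{conflict} in row $j$ if $w(q_{j-1}q_j,p_a,p_{a'})\ge r$, and similarly for columns.
A line may conflict with itself. A path is \emph{feasible} if none of its runs crosses a conflicting pair,
that is, if its cost is less than $r$.

Fix a rectangle of cells and some \emph{source} doors on its left and bottom sides.
The \emph{state} of a door is the latest possible start of the last run of a feasible path from a source to that door.
It is $\bot$ if there is no such path. A path reaches the right door of cell $(i,j)$ either by starting a new run at line $i$ or by extending a run,
and shorter runs have fewer conflicts. Hence we have the following rule, and a symmetric one for the top door:
\begin{quote}
\textbf{Cell rule.} If the bottom door has state $\bot$, let $s$ be the state of the left door; otherwise let $s=i$.
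The right door has state $s$ if $s\ne\bot$ and lines $s,\ldots,i$ have no conflict in row $j$. Otherwise it has state $\bot$.
\end{quote}

\subsection{Staircases in a Block}\label{sec:stairs}

Let $b=\lfloor\eps\log n/\log\log n\rfloor$ for a small constant $\eps>0$ depending on $d$, and let $B=\Theta(\log^{12}n)$ be a multiple of $b$.
By repeating the last vertices, we may assume that $B$ divides $n$.
The lines numbered by multiples of $B$ cut the grid into vertical and horizontal \emph{slabs}, which intersect in $B\times B$ \emph{blocks}.
The lines numbered by multiples of $b$ cut each block into horizontal and vertical \emph{strips}, which intersect in $b\times b$ \emph{mini-blocks}.
Within a block we number the lines $0,\ldots,B$ and the rows and columns $1,\ldots,B$.
The doors on its left and bottom sides are \emph{entries}, and those on its right and top sides are \emph{exits}.

A \emph{staircase} of a block is an integer sequence $0\le x_0\le x_1\le\cdots\le x_B\le B+1$.
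It describes the path that crosses horizontal line $j$ in column $x_j$, where columns $0$ and $B+1$ are outside the block and are ignored.
In row $j$ this path crosses the vertical lines $x_{j-1},\ldots,x_j-1$.
For example, with $B=4$, the staircase $(0,0,2,2,5)$ enters in row $2$, climbs column $2$, and exits in row $4$.
The constant staircases $0$ and $B+1$ contain no doors and count as feasible.
The other staircases correspond exactly to the paths from an entry to an exit.
Staircases of a horizontal strip are defined in the same way, using only the horizontal lines of that strip.
We compare staircases coordinatewise.

\begin{lemma}\label{lem:lattice}
The pointwise maximum and minimum of two feasible staircases are feasible.
\end{lemma}
\begin{proof}
Let $z=\max\{x,y\}$. Consider row $j$, and say $z_j=x_j$. Since $z_{j-1}\ge x_{j-1}$, the run of $z$ in this row is contained in that of $x$.
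Next suppose that $z$ crosses lines $j\le j'$ in the same column, and say $z_j=x_j$.
Then $x_j\le x_{j'}\le z_{j'}=x_j$, so $x$ also crosses both lines in that column.
The case of the minimum follows by rotating through $180^\circ$.
\end{proof}

Consequently, given any nonnegative upper bounds on some of the coordinates, there is a \emph{greatest} feasible staircase that obeys them.
The next lemma lets us follow this staircase across a strip in one step.

\begin{lemma}\label{lem:glue}
Consider the horizontal strip of a block between lines $c$ and $c'=c+b$, and upper bounds on some coordinates with indices in $[c,c']$.
Let $x$ and $\rho$ be the greatest feasible staircases that obey these bounds in the block and in the strip, respectively.
Let $y$ be the greatest feasible staircase of the block subject only to $y_{c'}\le\rho_{c'}$. If $x_c=\rho_c$, then
\[
x_j=\min\{\rho_j,y_j\}\quad\text{for } c\le j\le c',\qquad\qquad x_j=y_j\quad\text{for } j\ge c'.
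\]
\end{lemma}
\begin{proof}
By maximality, $x\le\rho$ on the strip, and hence $x\le y$ everywhere.
Let $z_j$ be $x_j$ for $j\le c$, $\min\{\rho_j,y_j\}$ for $c\le j\le c'$, and $y_j$ for $j\ge c'$.
These definitions agree at $c$ because $\rho_c=x_c\le y_c$, and at $c'$ because $y_{c'}\le\rho_{c'}$.
So $z$ is a staircase that obeys the bounds, and $x\le z\le y$. It suffices to show that $z$ is feasible, for then $z=x$.

Each of the three parts of $z$ is feasible, the middle one by Lemma~\ref{lem:lattice}.
This covers all rows, and all pairs of horizontal lines within the strip.
It remains to consider lines $j\le j'$ with $z_j=z_{j'}$, where $j\le c$ or $j'\ge c'$.
If $j\le c$, then $z_j=x_j\le x_{j'}\le z_{j'}$. If $j'\ge c'$, then $z_j\le y_j\le y_{j'}=z_{j'}$.
So $x$ or $y$ crosses both lines in the same column as $z$, and they do not conflict there.
\end{proof}

\section{Continuous Fr\'echet Distance Decision Algorithm}\label{sec:decis}

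We now describe a test at $r$. Every construction in this section has a transposed version,
with the roles of $P$ and $Q$ exchanged, and we always build both.

\subsection{Encoding Conflicts in a Strip}\label{sec:encode}

We use the following facts.
\begin{enumerate}
\item[(F1)] A fixed first-order formula over the reals is equivalent to a fixed Boolean combination of polynomial sign tests~\cite{Tarski51}.
This applies to comparisons of $w(e,u,v)$ with $r$, and to comparisons among the quantities in~\eqref{eq:doors},
viewed as conditions on $r$ and the coordinates of the points.
\item[(F2)] Given $m$ polynomials of constant degree in a constant number of variables, one can deterministically, in $m^{O(1)}$ time,
split space into $m^{O(1)}$ cells on which all signs are constant and known, so that the cell of a query point can be found in $O(\log m)$ time~\cite{ChazelleS90,ChazelleEGS91}.
\item[(F3)] Any $m\ge2$ polynomials of constant degree in $k$ variables take only $m^{O(k)}$ sign vectors in $\{-,0,+\}^m$~\cite{Warren68,PollackR93}.
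\end{enumerate}

Fix a vertical slab. The \emph{type} of a triple $(q,q',r)\in\R^{2d+1}$ records which of the values
$w(qq',p_a,p_{a'})$ and $w(p_{i-1}p_i,q,q')$ are at least $r$, over all lines $a\le a'$ and all columns $i$ of the slab.
By (F1) and (F2), there are $B^{O(1)}$ types. After $B^{O(1)}$ time spent listing and numbering them, we can find the number of a triple's type in $O(\log B)$ time.
Since $r$ is part of the query, this is done once for all tests.

The \emph{class} of a horizontal strip consists of its vertical slab and the list of the types of $(q_j,q_{j'},r)$,
over the $O(b^2)$ pairs $j\le j'$ of its horizontal lines. The class determines every conflict inside the strip, in rows as well as in columns.
For a fixed slab and a fixed $r$, the list depends only on the signs of $B^{O(1)}$ polynomials in the $d(b+1)$ coordinates of the strip's vertices on $Q$.
By (F3), there are only $nB^{O(b)}$ classes in all.
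We compute the list of every strip, and number the classes that occur by sorting the lists.
There are $O(n^2/(Bb))$ strips and we spend $O(b^2\log n)$ time per strip, for a total of $O(n^2/\log^{10}n)$.

A \emph{word} will hold $O(b)$ symbols of $O(\log B)$ bits each.
A \emph{lookup} evaluates a function of one class and $O(1)$ words; positions within a block are passed as words.
We will need a constant number of such functions, each computable in $B^{O(b)}$ time, which is enough to try all staircases of a strip.
At the beginning of each test we tabulate them in $nB^{O(b)}=n^{1+O(\eps)}=O(n^{3/2})$ time. A lookup then takes constant time.

\subsection{DP over Mini-Blocks}\label{sec:mini}

Fix a block. The \emph{local state} of a door is its state in the block when all entries are sources.
It lies in $\{0,\ldots,B,\bot\}$, so the local states on one side of a mini-block fit in a word.

\begin{operation}\label{op:mini}\rm (Crossing a mini-block)\\
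\emph{Input:} the local states of the left and bottom doors of a mini-block.\\
\emph{Output:} the local states of its right and top doors.
\end{operation}

This takes two lookups. The first uses the class of the mini-block's vertical strip.
For each run arriving from below, it returns the last line to which the run can be extended without a conflict.
The second uses this word and the class of the horizontal strip to apply the cell rule to all cells of the mini-block.
It has the information it needs: the class decides every run in a row and every run that starts within the strip,
and the first lookup decides the remaining runs.

The local state of an entry is $\bot$ if line $0$ conflicts with itself there, and $0$ otherwise.
Starting from these, Operation~\ref{op:mini} gives the local states on all mini-block sides in $O(B^2/b^2)$ time.
The same procedure, rotated through $180^\circ$, gives their \emph{back-states}:
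the earliest possible end of the first run of a feasible path from the door to an exit, or $\bot$.

Call $i\in\{0,\ldots,B\}$ \emph{useful} on horizontal line $c$ if some feasible staircase has $x_c=i$.
The value $0$ is always useful. A value $i\ge1$ is useful exactly when the door on line $c$ in column $i$ has local state $s\ne\bot$ and back-state $s'\ne\bot$,
and lines $s,\ldots,s'$ have no conflict in column $i$. Indeed, joining a path to this door with a path from it merges only their runs in column $i$.
For $c$ divisible by $b$, we thus obtain $b$ usefulness bits per lookup, using the class of a vertical strip.

\subsection{Preprocessing Blocks}\label{sec:block}

Our goal is to support the following operation in $O(B)$ time.

\begin{operation}\label{op:block}\rm (Crossing a block)\\
\emph{Input:} a set of entries, each with a \emph{cap} in $\{0,\ldots,B\}$. A feasible path is \emph{admissible} if it begins at one of
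these entries and its first run ends no later than that entry's cap.\\
\emph{Output:} for each exit, the latest start of the last run of an admissible path to it, or $\bot$.
\end{operation}

\paragraph{The recurrence.}
The \emph{tip} of a staircase $x$ is the pair $(j,x_j)$ for the largest $j$ with $x_j\le B$.
It identifies the exit of $x$ and, for an exit on the right side, the start of the last run.
For $c$ divisible by $b$ and $0\le i\le B$, define
\[
\Lambda_c(i)=\text{the tip of the greatest feasible staircase of the block with $x_c\le i$.}
\]
In the setting of Lemma~\ref{lem:glue}, if $x_c=\rho_c\le B$, then
\begin{equation}\label{eq:tip}
\tip(x)=\begin{cases}\tip(\rho)&\text{if }\rho_{c+b}=B+1,\\ \Lambda_{c+b}(\rho_{c+b})&\text{otherwise.}\end{cases}
\end{equation}
In the first case $y$ is the constant $B+1$, so $x=\rho$ on the strip.
In the second case $y_{c+b}\le B$, and $x=y$ from line $c+b$ on.

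This determines the arrays $\Lambda_c$ from top to bottom. If $i$ is not useful on line $c$, then $\Lambda_c(i)=\Lambda_c(i-1)$.
If $i$ is useful and $c=B$, then $\Lambda_c(i)=(B,i)$.
If $i$ is useful and $c<B$, impose the single bound $x_c\le i$, and let $\rho^{(i)}$ be the greatest feasible staircase of the strip that obeys it.
Then $x_c=\rho^{(i)}_c=i$, so~\eqref{eq:tip} gives $\Lambda_c(i)$. Note that $\rho^{(i)}$ is determined by $i$ and the class of the strip.

We store each array with $b$ entries per word, giving entry $0$ a word of its own.
The array $\Lambda_B$ is computed directly in $O(B)$ time.
For $c<B$, observe that $\rho^{(i)}_{c+b}$ is nondecreasing in $i$.
So each word of $\Lambda_c$ draws on a contiguous range of words of $\Lambda_{c+b}$, found by a lookup,
and each range begins no earlier than the previous one ends. As in a merge, there are only $O(B/b)$ pairs of words to consider.
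One lookup per pair copies the required entries. One more lookup per word of $\Lambda_c$, given the usefulness bits and the last entry of the preceding word,
inserts the values $\tip(\rho^{(i)})$ and overwrites the positions that are not useful.
All the arrays together take $O(B^2/b^2)$ time.

\paragraph{Queries.}
Consider one entry, with cap $k$. It has an admissible staircase exactly when its back-state is a number at most $k$; otherwise we discard it.
Its admissible staircases are the feasible ones that satisfy
\begin{align*}
&x_{j-1}=0\ \text{ and }\ 1\le x_j\le k+1&&\text{for the left entry in row $j$,}\\
&x_0=i\ \text{ and, if $k<B$, }\ x_{k+1}>i&&\text{for the bottom entry in column $i$.}
\end{align*}
These are bounds on individual coordinates. By Lemma~\ref{lem:lattice}, the entry has a least admissible staircase $\xmin$ and a greatest one $\xmax$,
and its admissible staircases are exactly the feasible ones between the two.

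The greatest feasible staircase that obeys just the upper bounds is at least $\xmax$. It therefore obeys the lower bounds too, and equals $\xmax$.
For a bottom entry, this gives $\tip(\xmax)=\Lambda_0(i)$.
For a left entry, we apply~\eqref{eq:tip} to the strip containing row $j$, where $\xmax_c=\rho_c=0$; one lookup supplies what we need about $\rho$.
Transposition reverses the order of staircases, so the transposed arrays give the exit of $\xmin$.
All of this takes constant time, and it is all we need to know about the entry:

\begin{lemma}\label{lem:exits}
Let $f$ be the exit in row $j$. Among the feasible staircases between $\xmin$ and $\xmax$ that end at $f$, the latest start of the last run is
\begin{enumerate}
\item[(i)] $\bot$ (there are none), if $\xmax_j\le B$ or $\xmin_{j-1}=B+1$;
\item[(ii)] $\xmax_{j-1}$, if $\xmax$ ends at $f$;
\item[(iii)] the local state of $f$, in all other cases.
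\end{enumerate}
\end{lemma}
\begin{proof}
A staircase $x$ ends at $f$ exactly when $x_{j-1}\le B<x_j$, and then its last run starts at line $x_{j-1}$. This gives (i) and (ii).
In case (iii) we have $\xmax_{j-1}=\xmax_j=B+1$ and $\xmin_{j-1}\le B$.
No feasible staircase does better than the local state. If that is not $\bot$, let $y$ be a feasible staircase attaining it.
Then $z=\max\{\xmin,\min\{y,\xmax\}\}$ is feasible and lies between $\xmin$ and $\xmax$.
It has $z_j=B+1$ and $y_{j-1}\le z_{j-1}\le B$, as required.
\end{proof}

Thus each entry contributes a value to at most one row, by (ii), and the local states to an interval of rows, by (iii).
The tip of $\xmax$ and the exit of $\xmin$ determine both. We form the union of the intervals by prefix sums and keep the largest contribution in each row.
The top exits are handled by transposition. We have shown:

\begin{lemma}\label{lem:block}
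Given the tables of Section~\ref{sec:encode}, a block can be preprocessed in $O(B^2/b^2)$ time so that Operation~\ref{op:block} takes $O(B)$ time.
The stored data (local states, back-states, and arrays) depend only on the conflicts inside the block.
\end{lemma}

\subsection{Putting Everything Together}\label{sec:together}

\paragraph{Reusing blocks.}
Consider the types of the triples $(q_{j-1},q_j,r)$ for the rows of a block, together with the transposed types for its columns.
These $2B$ numbers determine the conflicts inside the block, and are determined by them.
We compute them in $O(B\log B)$ time, and preprocess the block again only if they differ from those of the previous test.

\paragraph{DP over blocks.}
Now take the whole grid, with the left door of cell $(1,1)$ as the only source.
We compute the states on all block sides, going through the blocks in lexicographic order.
With each state $s\ne\bot$ we keep a \emph{leader}: a vertex with the largest $\ell^\circ$ among the vertices from line $s$ to the door's own line.
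By~\eqref{eq:doors}, a later vertex $v$ conflicts with one of these exactly when $h^\circ(v)$ is at most the leader's $\ell^\circ$.

To process a block, take its entries whose state is not $\bot$.
Let the cap of each be the line just before the first such $v$ in the block, or $B$ if there is none.
The parts of a path before and after an entry share only the run through that entry.
Hence a path from an entry to an exit is the final part of a feasible path from the source exactly when it is admissible.
Operation~\ref{op:block} therefore gives the states of the exits.
An output of $0$ means that the last run spans the block, and the exit then inherits the state of the opposite entry.

It remains to find the caps and the new leaders quickly. In row $j$, with incoming leader $p$ (arbitrary if there is none),
consider the sorted order, with ties, of the numbers $\ell^\circ$ and $h^\circ$ of $p$ and the slab's vertices.
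This order determines the cap, and the new leader for each possible output.
By (F1) and (F2), applied to the query point $(q_{j-1},q_j,p,r)$, we can precompute these answers in $B^{O(1)}$ time per slab and retrieve them in $O(\log B)$ time.
So the DP takes $O(B\log B)$ time per block.

\paragraph{Reporting a path.}
We have $r^*<r$ exactly when the right door of cell $(n,n)$ has a state other than $\bot$. In that case we trace a path backward.
The state of the current door tells where its run starts, and hence which door precedes the run; we continue from that door.
In each block that we visit, we first recompute all states by the cell rule, using the caps for incoming runs.
We visit $O(n/B)$ blocks, so this takes $nB^{O(1)}$ time.

Adding up the costs gives:

\begin{lemma}\label{lem:test}
Any sequence of tests can be answered online and deterministically, each positive answer coming with a full path of cost less than the tested value.
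A test takes $O(n^2/\log^{10}n+KB^2/b^2)$ time, where $K$ is the number of blocks whose conflicts have changed since the previous test
(for the first test, $K=n^2/B^2$). In particular, every test takes $O(n^2/b^2)$ time.
\end{lemma}

The lemma also holds for \emph{non-strict} tests, which ask whether $r^*\le r$: define conflicts and types by $w>r$, and use the first equivalence of~\eqref{eq:doors} for leaders.
By Lemma~\ref{lem:model}, one such test solves the decision problem.

\begin{theorem}\label{thm:decis}
For constant $d$, one can decide whether the continuous Fr\'echet distance is at most a given value in
$O((n^2/\log^2n)\log^2\log n)$ time, deterministically.
\end{theorem}

\section{Continuous Fr\'echet Distance Algorithm}\label{sec:cont}

We maintain numbers $r^-\le r^*<r^+$ and a full path $\pi$ of cost less than $r^+$.
Initially $r^-=0$, $r^+=\infty$, and $\pi$ is arbitrary.
We test only values $r$ in the open interval $(r^-,r^+)$. A positive answer sets $r^+=r$ and replaces $\pi$, and a negative answer sets $r^-=r$.
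Below, ``with high probability'' means with probability at least $1-n^{-C}$, for any constant $C$ fixed in advance.

The critical values of a \emph{block} are the $O(B^3)$ values $w(e,u,v)$ that define the conflicts inside it.
A block or an edge is \emph{active} if it has a critical value in $(r^-,r^+)$.
To \emph{resolve} a set of blocks or edges is to perform tests until none of them is active.
The first lemma is a standard sampling bound.

\begin{lemma}\label{lem:sample}
Draw $m$ independent uniform samples from the $N$ blocks, or from the $N$ edges, and resolve them.
With high probability, only $O((N/m)\log n)$ of the $N$ items are still active.
\end{lemma}
\begin{proof}
Order the items by their smallest critical value above $r^*$ (or $\infty$ if there is none), breaking ties in a fixed way.
Once the samples are resolved, any item with a value in $(r^*,r^+)$ precedes all of them.
The probability that the first $k$ items contain no sample is at most $e^{-km/N}$.
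Values in $(r^-,r^*]$ are handled symmetrically.
\end{proof}

\begin{lemma}\label{lem:resolve}
With high probability, $m$ edges can be resolved with $O(\log n)$ tests and $O(mn\log^2n)$ additional time.
\end{lemma}
\begin{proof}
For each of the edges $e$, sort the numbers $h(v)$ at radius $r^-$, and the numbers $h^\circ(v)$ at radius $r^+$.
By~\eqref{eq:doors}, two binary searches per vertex $u$ count the $v$ with $w(e,u,v)\le r^-$ and those with $w(e,u,v)<r^+$.
Choose a pair $(e,u)$ with probability proportional to the difference of its two counts. List its values in $(r^-,r^+)$, and test a random one.
In $O(mn\log n)$ time we have tested a uniformly random member of the multiset of remaining values.
With probability at least $1/2$, this removes at least a quarter of them.
There are $O(n^3)$ values, so by a Chernoff bound $O(\log n)$ rounds suffice.
\end{proof}

\paragraph{The algorithm.}
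\begin{enumerate}
\item Sample $B^2$ blocks. Resolve them by sorting their $O(B^5)$ critical values and doing a binary search.
\item Sample $\lceil n/\log^5n\rceil$ of the $2n$ edges, and resolve them.
\item While $\pi$ has a run of cost greater than $r^-$, resolve the edge of that run. Then return $r^*=r^-$.
\end{enumerate}

In Step~3, a suitable run is found in $O(n)$ time by~\eqref{eq:doors}, keeping a running maximum of $\ell$ along each run.
Its cost is a critical value in $(r^-,r^+)$, so its edge is active. A resolved edge never becomes active again, so the loop ends.
At that point $r^-\le r^*\le\operatorname{cost}(\pi)\le r^-$. Hence the answer is correct for every outcome of the random choices,
and Lemma~\ref{lem:model} gives the Fr\'echet distance.

\paragraph{Running time.}
Step~1 performs $O(\log\log n)$ tests and takes $O((n^2/b^2)\log\log n)$ time.
By a union bound, all the following estimates hold together with high probability.

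By Lemma~\ref{lem:sample}, Step~1 leaves $O(n^2\log n/B^4)$ blocks active.
Every other block has the same conflicts for all $r\in(r^-,r^+)$.
So the next test takes $O(n^2/b^2)$ time, and by Lemma~\ref{lem:test} each test after that takes $O(n^2/\log^{10}n)$ time.

By Lemma~\ref{lem:sample} again, Step~2 leaves $O(\log^6n)$ edges active, and this bounds the number of iterations in Step~3.
By Lemma~\ref{lem:resolve}, Steps~2 and~3 perform $O(\log^7n)$ tests and spend $O(n^2/\log^3n)$ additional time.
Their total time is $O(n^2/b^2+n^2/\log^3n)$, so the bound for Step~1 dominates. This proves the main theorem:

\begin{theorem}\label{thm:main}
For constant $d$, there is a Las Vegas algorithm that always returns the exact continuous Fr\'echet distance and, with high probability, runs in
$O((n^2/\log^2n)\log^3\log n)$ time.
\end{theorem}

\section{Discrete Fr\'echet Distance Algorithm}\label{sec:discrete}

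The discrete theorem already has a short proof in~\cite{ChanH26}. We note that it also follows from the same decision algorithm.

Replace the parameter range $[0,1]$ by $\{0,1\}$ in the definitions of $w$, $\ell$, and $h$.
The first equivalence of~\eqref{eq:doors} still holds. So does Lemma~\ref{lem:model}, now for the discrete distance $\delta$:
the points constructed in its proof are grid points, and consecutive ones differ by a legal jump.
Lemma~\ref{lem:test} then applies to non-strict tests without change.
Each critical value of a block is now a distance $\|p_a-q_j\|$ for a grid point $(a,j)$ of the block, and each grid point lies in at most four blocks.

We search among all the distances $\|p_a-q_j\|$, maintaining $r^-<\delta\le r^+$ and starting from $r^\pm=\pm\infty$.
By (F2), one point location per vertical slab and vertex $q_j$ gives the slab's vertices in order of distance from $q_j$.
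This arranges the distances in $O(n^2/B)$ implicit sorted lists.
In each round, we find the part of each list inside $(r^-,r^+)$ by binary search, take the median of each part,
and solve the decision problem at the median of these medians, weighted by the sizes of the parts (as in~\cite{JohnsonM78}).
Apart from that decision, a round takes $O((n^2/B)\log B)$ time, and it removes at least a quarter of the remaining distances.
After $O(\log\log n)$ rounds at most $n^2/B^3$ remain. After $O(\log n)$ rounds none remain, and $\delta=r^+$.

Once at most $n^2/B^3$ distances remain, only $O(n^2/B^3)$ blocks can change.
By Lemma~\ref{lem:test}, all the later decisions together take $O(n^2/b^2)$ time.

For the first $O(\log\log n)$ rounds we decide directly, within the time bound of~\cite{AgarwalAKS14}.
The discrete DP has one reachability bit per grid point.
Cut each vertical slab into tiles of height $b$ and width $\lfloor\eps\log n\rfloor$, allowing narrower tiles at its right side.
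The types of $(q_j,q_j,r)$ for the horizontal lines of a tile fit in a word, which is shared by all tiles of the slab at that height.
They tell which grid points of the tile have $\|p_a-q_j\|\le r$.
So a table of size $n^{1+O(\eps)}$, indexed by the slab, the tile's offset, this word, and the bits on the tile's left and bottom sides, gives the bits on the other two sides.
One decision takes $O(n^2/(b\log n))$ time, and the first rounds take $O(n^2/b^2)$ time in total.

\begin{theorem}\label{thm:discrete}
For constant $d$, the discrete Fr\'echet distance can be computed deterministically in $O((n^2/\log^2n)\log^2\log n)$ time.
\end{theorem}

\end{document}
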